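\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

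\title{\textbf{Spectrahedral representations of hyperbolic cubic fourfolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The generalized Lax conjecture predicts that the hyperbolicity cone of a hyperbolic form is defined by a linear matrix inequality. It fails in general. For cubic forms it was known in at most five variables, and in more variables under additional hypotheses such as strict hyperbolicity. We prove it for all cubic forms in six variables, with arbitrary singularities and with matrices of size $20$. More precisely, the product of such a cubic with a suitable interlacing quadric is the determinant of a definite $5\times5$ quaternionic Hermitian matrix of linear forms.
\end{abstract}

\section*{Introduction}

Let $F$ be a homogeneous polynomial on $\R^n$ and let $e$ be a point with $F(e)>0$. The form $F$ is \emph{hyperbolic} with respect to $e$ if, for every $x\in\R^n$, the roots of $t\mapsto F(te-x)$ are real. The points $x$ for which these roots are nonnegative form a convex cone $\Lambda(F,e)$, the \emph{hyperbolicity cone} \cite{Gar}. The generalized Lax conjecture asks whether this cone is always \emph{spectrahedral}, that is, of the form $\{x\mid M(x)\succeq0\}$ for a real symmetric matrix $M$ of linear forms.

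For $n=3$ the answer is positive by the theorem of Helton and Vinnikov \cite{HV,LPR}, and one can take $\det M=F$. In more variables it may happen that no power of $F$ has a definite determinantal representation \cite{Bra}, even for cubics \cite{Sau}, so one has to allow extra factors in $\det M$. Kummer and Netzer \cite{KN} recently proved the conjecture for strictly hyperbolic forms, which are dense among all hyperbolic forms. However, a limit of spectrahedral cones need not be spectrahedral when the sizes of the matrices are unbounded, and the conjecture is in fact false for a form of degree $16$ in $23$ variables \cite{OAI}. It remains to decide for which degrees and numbers of variables it holds.

For cubics, the case $n=4$ follows from the work of Buckley and Ko\v{s}ir on cubic surfaces \cite{BK}. Symmetric cubics were treated by Blekherman, Lindberg and Shu \cite{BLS}. Netzer \cite{Net} settled the case $n=5$ by means of Clifford realizations, and showed that these do not exist for all cubics once $n\ge6$. In this paper we settle the case $n=6$, that of cubic fourfolds.

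\begin{thm*}[Theorem \ref{main}]
Let $F$ be a cubic form in at most six variables, hyperbolic with respect to $e$, with $F(e)=1$. There exist a quadratic form $q$ interlacing $F$ and a $5\times5$ quaternionic Hermitian matrix $M$ of linear forms such that
\[
M(e)=\one,\qquad \det M=qF,\qquad \Lambda(F,e)=\{x\mid M(x)\succeq0\}.
\]
In particular $\Lambda(F,e)$ is defined by a real linear matrix inequality of size $20$.
\end{thm*}

Here $\det$ is the Moore determinant, a real form of the Pfaffian. The factor $q$ cannot be omitted, since a general cubic fourfold is not Pfaffian \cite{Bea}. The proof involves three kinds of hyperbolic cubics:
\begin{itemize}
\item \emph{Pfaffian} cubics, the determinants of definite $3\times3$ quaternionic Hermitian matrices.
\item \emph{Double Pfaffian} cubics, the sums of two such determinants with a common $2\times2$ block.
\item \emph{Octonionic} cubics, the determinants of definite $3\times3$ octonionic Hermitian matrices.
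\end{itemize}
We show that the last two families together contain every hyperbolic cubic in six variables. The argument is a deformation argument, in the tradition of Hilbert's proof for ternary quartics \cite{Hil}. If the union of the two families were smaller, it would be bounded by a wall. A first order computation shows that this wall would contain a smooth Pfaffian cubic, and a second order computation shows that at such a cubic the wall can be crossed.

The paper is organized as follows. Section 1 collects facts on hyperbolic forms, quaternionic matrices and obstructions to deforming a representation. In Section 2 we define the three families and construct the matrix $M$ for their members. In Sections 3 and 4 we study obstructed representations of smooth cubics. The octonionic case uses the syzygies of the Cayley plane, and the double Pfaffian case uses a Koszul complex on the four-dimensional quadric. Section 5 contains the second order computation. In Section 6 we combine these results, first for strictly hyperbolic cubics and then for their limits, and obtain the following statement, which implies the main theorem.

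\begin{thm*}[Theorem \ref{dichotomy}]
Every hyperbolic cubic form in six variables is double Pfaffian or octonionic.
\end{thm*}

\section{Preliminaries}

Throughout, $V$ is a real vector space of dimension $6$ and $e\in V$ is a fixed nonzero vector. A cubic $F\in S^3V^*$ is \emph{smooth} if the complex hypersurface $X=\{F=0\}\subset\PP(V_\C)$ is smooth. We write $\one$ for an identity matrix.

\subsection{Hyperbolic cubics}

Let $\cH\subset S^3V^*$ be the set of cubics with $F(e)>0$ that are hyperbolic with respect to $e$. Let $\cH^\circ$ be the subset of \emph{strictly hyperbolic} ones, for which $F(te-x)$ has distinct roots whenever $x\notin\R e$. Both sets are semialgebraic. By a theorem of Nuij \cite{Nui}, $\cH^\circ$ is open in $S^3V^*$, connected, and dense in $\cH$. A quadratic form $q$ \emph{interlaces} $F$ if, for every $x$, the two roots of $q(te-x)$ are real and weakly separate the three roots of $F(te-x)$.

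\begin{lem}\label{codim2}
The cubics in $\cH^\circ$ that are not smooth form a semialgebraic set of codimension at least $2$.
\end{lem}
\begin{proof}
A strictly hyperbolic cubic has no real singular point. If it is not smooth, it is therefore singular at a pair of distinct conjugate points. Such pairs depend on $10$ real parameters, and each imposes $12$ independent real linear conditions on cubics.
\end{proof}

\subsection{Quaternionic matrices and Pfaffians}

Vectors in $\HH^m$ are columns, with scalars acting on the right; in particular $\HH^m\simeq\C^{2m}$. The \emph{Moore determinant} of a matrix in $\Herm_m(\HH)$ is the product of its $m$ real eigenvalues. The rule $uu^*\mapsto u\wedge uj$ defines an isomorphism
\begin{equation}\label{complexify}
\Herm_m(\HH)\otimes_\R\C\simeq\Lambda^2\C^{2m},
\end{equation}
under which the Moore determinant becomes the Pfaffian. For $v\in\Herm_2(\HH)$ we write
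\[
v=\begin{pmatrix}\alpha&y\\ \bar y&\delta\end{pmatrix},\qquad
v^\sharp=\begin{pmatrix}\delta&-y\\ -\bar y&\alpha\end{pmatrix},\qquad
\bar v=\begin{pmatrix}\alpha&\bar y\\ y&\delta\end{pmatrix},
\]
so that $\det v=\alpha\delta-|y|^2$ and $vv^\sharp=(\det v)\one$. A matrix in $\Herm_3(\HH)$ and its determinant can be written as
\begin{equation}\label{blocks}
A=\begin{pmatrix}v&\sigma\\ \sigma^*&a\end{pmatrix},\qquad
\det A=a\det v-\sigma^*v^\sharp\sigma ,
\end{equation}
with $\sigma\in\HH^2$ and $a\in\R$. The partial derivatives of $\det A$ span the same space as the $15$ real coordinates of
\begin{equation}\label{plucker}
\det v,\qquad v^\sharp\sigma,\qquad av-\sigma\sigma^* .
\end{equation}
Under (\ref{complexify}) these are the Pl\"ucker quadrics of $\Gr(2,6)\subset\PP^{14}$. Let $\Gamma$ be the quotient of $\R[\Herm_3(\HH)]$ by them. It is classical that $\Gamma$ is Gorenstein, with Hilbert series $(1+6t+6t^2+t^3)/(1-t)^9$.

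\subsection{Obstructions}

Let $C$ be a cubic form on a real vector space $Y$, let $\varphi:V\to Y$ be linear, and put $F=C\circ\varphi$. We denote by $I_\varphi\subset\Sym V^*$ the ideal generated by the pullbacks of the partial derivatives of $C$. By the chain rule, if $F$ is smooth then $I_\varphi$ has no zero in $\PP(V_\C)$. The differential of the map $\varphi\mapsto C\circ\varphi$ has image $(I_\varphi)_3$.

\begin{defn}
An \emph{obstruction} of $\varphi$ is a linear functional $T\in(S^3V^*)^*=S^3V$ that vanishes on $(I_\varphi)_3$. We say that $\varphi$ is \emph{obstructed} if it has a nonzero obstruction.
\end{defn}

We use the same terms for spaces of other dimensions, and over $\C$. The \emph{span} $U_T\subset V$ of $T$ is the smallest subspace with $T\in S^3U_T$. It is spanned by the contractions of $T$ with quadratic forms, and a linear form $l$ vanishes on it if and only if $T(l\cdot S^2V^*)=0$. An obstruction $T$ of $\varphi$ is also an obstruction of the restriction of $\varphi$ to any subspace containing $U_T$.

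\begin{lem}\label{artinian}
Let $A:U\to\Herm_3(\HH)$ be a linear map such that $I_A$, formed with respect to $\det$, has no zero in $\PP(U_\C)$.
\begin{enumerate}
\item If $\dim U=6$, then $\Sym U^*/I_A$ is Gorenstein with Hilbert function $(1,6,6,1)$.
\item If $\dim U\le5$, then $A$ is not obstructed.
\end{enumerate}
\end{lem}
\begin{proof}
The map $A$ embeds $\PP(U_\C)$ as a linear space disjoint from $\Gr(2,6)$. In the first case its nine linear equations are a system of parameters of $\Gamma$, hence a regular sequence. In the second case it is properly contained in a complex $\PP^5$ disjoint from $\Gr(2,6)$. Over $\C$, the ring $\Sym U^*/I_A$ is then a quotient of a ring as in (1) by a nonzero ideal. This ideal contains the socle, which is the part of degree $3$.
\end{proof}

\section{Double Pfaffian and octonionic cubics}

\subsection{The two families}

On the space $\mathcal P=\Herm_2(\HH)\oplus\HH^2\oplus\HH^2\oplus\R$ consider the cubic form
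\[
P(v,\sigma,\tau,a)=a\det v-\sigma^*v^\sharp\sigma-\tau^*v^\sharp\tau
\]
and the open cone $\mathcal P_+=\{v\succ0,\ P>0\}$. This is one of Vinberg's homogeneous cones of rank three \cite{Vin}, and $P$ is one of the homogeneous cubics of de Wit and Van Proeyen \cite{dWVP}. The following linear maps preserve $P$ and $\mathcal P_+$:
\begin{itemize}
\item[(a)] $(v,\sigma,\tau,a)\mapsto(\lambda^2gvg^*,\lambda^{-1}g\sigma,\lambda^{-1}g\tau,\lambda^{-4}a)$, where $\lambda>0$ and $\det(gg^*)=1$;
\item[(b)] right multiplication of the $2\times2$ matrix $(\sigma\ \tau)$ by a unitary quaternionic matrix;
\item[(c)] $(\tau,a)\mapsto(\tau-v\eta,\ a-2\re(\eta^*\tau)+\eta^*v\eta)$ with $\eta\in\HH^2$, and the same with $\sigma$ in place of $\tau$.
\end{itemize}

Let $J=\Herm_3(\OO)$ be the exceptional Euclidean Jordan algebra, $N$ its determinant and $J_+$ its open positive cone. We refer to \cite{FK,SV} for their standard properties. Linear sections of $N$ over $\C$ were studied by Iliev and Manivel \cite{IM}.

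\begin{defn}
Let $F\in S^3V^*$.
\begin{itemize}
\item A \emph{Pfaffian representation} of $F$ is a linear map $A:V\to\Herm_3(\HH)$ with $F=\det A$ and $A(e)\succ0$.
\item A \emph{double Pfaffian representation} is a linear map $\varphi=(v,\sigma,\tau,a):V\to\mathcal P$ with $F=P\circ\varphi$ and $\varphi(e)\in\mathcal P_+$.
\item An \emph{octonionic representation} is a linear map $A:V\to J$ with $F=N\circ A$ and $A(e)\in J_+$.
\end{itemize}
We call $F$ Pfaffian, double Pfaffian or octonionic accordingly. We denote by $\cS$ the set of cubics that are double Pfaffian or octonionic.
\end{defn}

Positivity at $e$ is thus part of each definition. The set $\cS$ is semialgebraic and stable under positive scalars, so we may assume $F(e)=1$ when convenient. A representation can then be \emph{normalized}. Using (a) and (c) we can arrange $\varphi(e)=(\one,0,0,1)$. Since the linear group preserving $N$ is transitive on $J_+\cap\{N=1\}$, we can arrange $A(e)=\one$.

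Write $\OO=\HH\oplus\HH\ell$, so that $y(d\ell)=(dy)\ell$ for $y,d\in\HH$. Consider an element of $J$ with upper left block $v\in\Herm_2(\HH)$ and last column $(o_1,o_2,a)$, where $o_i=\sigma_i+\bar\tau_i\ell$. Its determinant is
\[
a\det v-\delta|o_1|^2-\alpha|o_2|^2+2\langle o_1,yo_2\rangle ,
\]
and $\langle o_1,yo_2\rangle=\langle\sigma_1,y\sigma_2\rangle+\langle\tau_1,\bar y\tau_2\rangle$. On such elements we therefore have
\begin{equation}\label{Nformula}
N=a\det v-\sigma^*v^\sharp\sigma-\tau^*\bar v^\sharp\tau .
\end{equation}

\begin{lem}\label{degenerate}
If $F$ has a double Pfaffian representation in which $v:V\to\Herm_2(\HH)$ is not bijective, then $F$ is octonionic.
\end{lem}
\begin{proof}
Normalize the representation. Then $v(V)$ is a proper subspace containing $\one$. The unitary group acts on the traceless part of $\Herm_2(\HH)$ as $SO(5)$, so by (a) we may assume that $\alpha=\delta$ on $V$. Exchanging the two entries of $\tau$ now turns $P$ into (\ref{Nformula}).
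\end{proof}

\subsection{The linear matrix inequality}

\begin{prop}\label{pencil}
Let $F\in\cS$ with $F(e)=1$. There is a linear map $M:V\to\Herm_5(\HH)$ with $M(e)=\one$ and $\det M=qF$ for a quadratic form $q$. The cubic $F$ is hyperbolic, $q$ interlaces $F$, and $\Lambda(F,e)=\{M\succeq0\}$.
\end{prop}
\begin{proof}
Take a normalized representation. In the octonionic case, the upper left blocks of the matrices $A(x)$ form a subspace of $\Herm_2(\OO)$ of dimension at most $6$ containing $\one$. The automorphisms of $J$ fixing the third diagonal idempotent act on the traceless part of $\Herm_2(\OO)$ as $SO(9)$. We may thus assume that these blocks lie in $\Herm_2(\HH)$, so that (\ref{Nformula}) applies. Put $v'=\bar v$ in this case and $v'=v$ in the double Pfaffian case, and set
\[
M=\begin{pmatrix}v&0&\sigma\\0&v'&\tau\\ \sigma^*&\tau^*&a\end{pmatrix},\qquad q=\det v .
\]
Then $M(e)=\one$, and taking a Schur complement gives
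\[
\det M=q^2\,(a-\sigma^*v^{-1}\sigma-\tau^*v'^{-1}\tau)=qF.
\]
Let $\lambda_1\le\dots\le\lambda_5$ be the eigenvalues of $M(x)$, which are the roots of $(qF)(te-x)$. Let $\mu_1\le\mu_2$ be the roots of $q(te-x)$. The upper left $4\times4$ block of $M(x)$ has eigenvalues $\mu_1,\mu_1,\mu_2,\mu_2$, so Cauchy interlacing gives $\lambda_2=\mu_1$ and $\lambda_4=\mu_2$. Hence the roots of $F(te-x)$ are $\lambda_1,\lambda_3,\lambda_5$, and all the assertions follow.
\end{proof}

The next statement is the usual compactness property of definite representations; compare \cite{PV}.

\begin{cor}\label{closed}
The set $\cS$ is a closed subset of $\cH$.
\end{cor}
\begin{proof}
In a normalized representation, the extreme eigenvalues of $A(x)$, respectively of $M(x)$, are roots of $F(te-x)$. So the normalized representations of a convergent sequence of cubics are bounded, and a subsequence converges to a normalized representation of the limit.
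\end{proof}

\section{Obstructed octonionic representations}

The aim of this section is the following result.

\begin{prop}\label{oct}
Let $A:V\to J$ be an obstructed octonionic representation of a smooth cubic $F$, with $A(e)=\one$. Then $A(V)$ lies in a proper Jordan subalgebra of $J$, and $F$ is Pfaffian.
\end{prop}

Since $F$ is smooth, $A$ is injective, and we regard $V$ as a subspace of $J$. Let $(\,,)$ be the trace form of $J$ and $x^\sharp$ the adjoint, so that $dN_x=(x^\sharp,\cdot)$. Put
\[
H_xu=(x+u)^\sharp-x^\sharp-u^\sharp .
\]
The trilinear form $(H_xu,w)$ is symmetric, $H_xx=2x^\sharp$, and $H_\one u=\tr(u)\one-u$. Differentiating the identity $(x^\sharp)^\sharp=N(x)x$ gives
\begin{equation}\label{adjoint}
H_{x^\sharp}H_xu=N(x)u+(x^\sharp,u)x .
\end{equation}
The operator on the right has determinant $4N(x)^{27}$. As $N$ is irreducible, $\det H_x$ is a nonzero constant multiple of $N(x)^9$.

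\subsection{Syzygies of the Cayley plane}

The equations $x^\sharp=0$ define the Cayley plane, of codimension $10$ in $\PP(J_\C)$. Put $S=\Sym J_\C^*$, and let $\mathsf W$ be the irreducible $E_6$-module of dimension $650$ in $\End(J_\C)=\C\oplus\mathfrak e_6\oplus\mathsf W$. We use the following known description of the syzygies; see \cite[\S5.4]{CJPS}, and also \cite[\S5.1]{DD} for the Betti numbers.

\begin{thm}\label{resolution}
The minimal free resolution $G_\bullet$ of the coordinate ring of the Cayley plane is $E_6$-equivariant and self-dual, with $G_{10-i}\simeq G_i^\vee(-15)$. Its first terms are
\begin{gather*}
G_0=S,\qquad G_1=S(-2)^{27},\qquad G_2=S(-3)^{78},\qquad G_3=\Lambda^2J_\C^*\otimes S(-5),\\
G_4=\mathsf W\otimes S(-6),\qquad G_5=S(-7)^{351}\oplus S(-8)^{351}.
\end{gather*}
\end{thm}

The differential $G_4\to G_3$ is given by a nonzero equivariant map $\mathsf W\to\Lambda^2J_\C^*\otimes J_\C^*$. Such a map is unique up to a scalar, because $J_\C^*$ is minuscule and $\Lambda^2J_\C^*$ is irreducible. It is therefore the restriction to $\mathsf W$ of
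\begin{equation}\label{differential}
L\longmapsto\big((u,w,x)\mapsto(H_xLu,w)-(H_xu,Lw)\big),
\end{equation}
provided this restriction is nonzero. If $L\in\End(J_\C)$ is in the kernel of (\ref{differential}), then $(H_xLu,w)$ is symmetric in $x,u,w$, so $H_\one L=H_{L\one}$. The kernel thus has dimension at most $27$ and does not contain $\mathsf W$.

\begin{lem}\label{endo}
Under the hypotheses of Proposition \ref{oct}:
\begin{enumerate}
\item every nonzero obstruction $T$ has $\dim U_T\ge5$;
\item there is a non-scalar $L\in\End(J)$ with $H_xL=L^tH_x$ for all $x\in V$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U\subset V$ have dimension $n\ge2$. The space $\PP(U_\C)$ misses the Cayley plane, so $G_\bullet$ restricts to an exact complex of sums of line bundles on it. By the hypercohomology spectral sequence, the cokernel of $H^0(G_1(3))\to H^0(G_0(3))$ is isomorphic to the homology of the complex $H^{n-1}(G_\bullet(3))$ at $G_n$. This cokernel is dual to the space of complex obstructions of $A|_U$.

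For $n=4$ we have $H^3(G_4(3))=0$, which gives (1). For $n=6$ we find that $H^5(G_7(3))\to H^5(G_6(3))$ is not surjective. By Serre duality and the self-duality of $G_\bullet$, the map
\[
H^0(G_4(6))=\mathsf W\longrightarrow H^0(G_3(6))=\Lambda^2J_\C^*\otimes V_\C^*
\]
is not injective. By (\ref{differential}), the equations in (2) have a non-scalar complex solution. Its real part or its imaginary part is a non-scalar real solution.
\end{proof}

\subsection{Construction of the subalgebra}

\begin{proof}[Proof of Proposition \ref{oct}]
\emph{Step 1: a decomposition of $J$.} The bilinear form $(H_\one u,w)$ has signature $(1,26)$. The operators $K_x=H_\one^{-1}H_x$, $x\in V$, are self-adjoint for this form and commute with the operator $L$ of Lemma \ref{endo}. As $\dim J$ is odd, $L$ has a real eigenspace $J_1$, with $0\ne J_1\ne J$. Let $J_2$ be its orthogonal for this form. Both spaces are stable under the $K_x$.

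The intersection $J_1\cap J_2$ is totally isotropic, so it has dimension at most $1$. If it were a line, its eigenvalue would be a linear factor of $\det K_x=F(x)^9$, whereas $F$ is irreducible. Hence
\[
J=J_1\oplus J_2,\qquad (H_xJ_1,J_2)=0\quad\text{for all }x\in V .
\]
From now on $J_1$ and $J_2$ play symmetric roles. The spaces $J_i'=H_\one J_i$ form the dual decomposition with respect to the trace form.

Let $x\in J$ satisfy $N(x)\neq0$ and $(H_xJ_1,J_2)=0$. Then $H_xJ_1=J_1'$. Given $\xi_1\in J_1'$ and $\xi_2\in J_2'$, write $\xi_1=H_xu$ with $u\in J_1$. Since $(u,\xi_2)=0$ and $2(x^\sharp,u)=(x,\xi_1)$, formula (\ref{adjoint}) gives
\begin{equation}\label{offdiag}
2(x^\sharp,H_{\xi_1}\xi_2)=2(H_{x^\sharp}\xi_1,\xi_2)=(x,\xi_1)(x,\xi_2).
\end{equation}
By continuity this holds for all $x$ in the linear space defined by $(H_xJ_1,J_2)=0$, which contains $V$.

\emph{Step 2: $V$ lies in one summand.} Let $T\in S^3V\subset S^3J$ be a nonzero obstruction. By (\ref{offdiag}), its contraction with each product $\xi_1\xi_2$ vanishes. Thus $T=T_1+T_2$ with $T_i\in S^3J_i$. Contracting $T$ with products of two elements of $J_i'$ shows that $U_{T_i}\subset V\cap J_i$. The contractions of $T_1$ and $T_2$ with a given quadric lie in $J_1$ and $J_2$, so both vanish if their sum does. Therefore $T_1$ and $T_2$ are obstructions.

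We may assume $T_1\ne0$. By Lemma \ref{endo}, $\dim(V\cap J_1)\ge5$. Since $F$ is irreducible, there is $x\in V\cap J_1$ with $N(x)\ne0$. For every $u\in V$ we have $H_xu=H_ux\in J_1'=H_xJ_1$, and so $u\in J_1$. Hence $V\subset J_1$.

\emph{Step 3: the subalgebra.} Now $\one\in J_1$, so the formula for $H_\one$ gives $J_1'=J_1$ and then $J_2'=J_2=J_1^\perp$. Put
\[
J_0=\{x\in J_1\mid (H_xJ_1,J_2)=0\}\supset V .
\]
If $x\in J_0$, then $x^\sharp=\frac12H_xx\in J_1$, and $(H_{x^\sharp}J_1,J_2)=0$ by (\ref{offdiag}). So $x^\sharp\in J_0$. As $x^2$ is a linear combination of $x^\sharp$, $x$ and $\one$, the space $J_0$ is a proper unital Jordan subalgebra. It is Euclidean, hence a product of simple algebras, and $N|_{J_0}$ is a product of positive powers of their determinants. But $N|_{J_0}$ is irreducible because $F$ is. So $J_0$ is simple of rank $3$, with determinant $N|_{J_0}$. By the classification of Euclidean Jordan algebras \cite[Ch.~V]{FK}, it is isomorphic to $\Herm_3(\R)$, $\Herm_3(\C)$ or $\Herm_3(\HH)$. In each case $F$ is Pfaffian.
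\end{proof}

\begin{cor}\label{interior}
The set $\cS$ has nonempty interior in $S^3V^*$.
\end{cor}
\begin{proof}
The algebra $J$ is generated by three elements. A general six-dimensional subspace containing $\one$ therefore generates $J$. It also defines a smooth cubic, by Bertini's theorem and because the Cayley plane has codimension $10$. By Proposition \ref{oct} the corresponding representation is not obstructed, so the map $A\mapsto N\circ A$ is a submersion there.
\end{proof}

\section{Obstructed double Pfaffian representations}

We now prove the corresponding statement for the second family.

\begin{prop}\label{double}
Let $\varphi=(v,\sigma,\tau,a)$ be a double Pfaffian representation of a smooth cubic $F$. Suppose that $v:V\to\Herm_2(\HH)$ is bijective and that the space of obstructions of $\varphi$ has dimension one. Then $F$ is Pfaffian.
\end{prop}

We begin by complexifying. Let $E=\HH^2\simeq\C^4$ and fix a volume form on $E$. By means of $v$ and (\ref{complexify}) we identify $V_\C$ with $\Lambda^2E$. The maps $\sigma,\sigma j,\tau,\tau j$ extend to complex linear maps $s_1,s_2,s_3,s_4:V_\C\to E$. With a suitable choice of the volume form,
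\[
F=\tfrac12\,a\,v\wedge v-v\wedge(s_1\wedge s_2+s_3\wedge s_4).
\]
The complexification $I$ of $I_\varphi$ is generated by the coordinates of
\begin{equation}\label{gens}
v\wedge v,\qquad v\wedge s_i,\qquad av-s_1\wedge s_2-s_3\wedge s_4 .
\end{equation}
Taking the exterior product of the last expression with each $s_i$, we see that $I$ contains all $3\times3$ minors of the $4\times4$ matrix $s=(s_1,\dots,s_4)$.

\subsection{A Koszul complex on the quadric}

Let $Q=\{v\wedge v=0\}=\Gr(2,E)$, and let $\cQ$ be the rank $2$ quotient bundle on $Q$, so that $\cQ^*(1)\simeq\cQ$. Each $s_i$ defines a section of $\cQ(1)$. Let $Z\subset Q$ be the scheme of common zeros of these four sections.

Along $Z$ the $s_i$ take values in the tautological subbundle, whose determinant is generated by $v$. So $s_1\wedge s_2+s_3\wedge s_4=bv$ on $Z$ for some $b\in H^0(\cO_Z(1))$. At a zero of $a-b$ all the quadrics (\ref{gens}) would vanish, which is impossible since $F$ is smooth. Thus $a-b$ trivializes the ample line bundle $\cO_Z(1)$. In particular $Z$ is finite, possibly empty.

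Put $W=\C^4$ and consider the multiplication map
\[
\mu:E\otimes W\longrightarrow H^0(S^2\cQ(1)),\qquad (k_1,\dots,k_4)\longmapsto\sum k_is_i .
\]

\begin{lem}\label{koszul}
If $\mu$ is injective, then $\varphi$ is not obstructed.
\end{lem}
\begin{proof}
Let $\bar I$ be the image of $I_3$ in $H^0(\cO_Q(3))$. We shall show that
\begin{equation}\label{twoclaims}
H^0(\cI_Z(3))\subset\bar I\qquad\text{and}\qquad H^1(\cI_Z(2))=0 .
\end{equation}
This is enough. Indeed, the last generators in (\ref{gens}) show that the restriction of $\bar I$ to $Z$ contains $(a-b)\cdot H^0(\cO_Q(2))|_Z$, which is all of $H^0(\cO_Z(3))$ by the second assertion. The first assertion then gives $\bar I=H^0(\cO_Q(3))$.

The Koszul complex of the four sections has terms $K_j=\Lambda^j(\cQ^*\otimes W)(-j)$ for $0\le j\le8$. It is self-dual, with $K_j^\vee\simeq K_{8-j}(12)$, and it is exact off $Z$. By Cauchy's formula,
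\[
\Lambda^j(\cQ^*\otimes W)=\bigoplus_{\lambda=(\lambda_1,\lambda_2)\vdash j}S^{\lambda_1-\lambda_2}\cQ^*(-\lambda_2)\otimes S_{\lambda'}W .
\]
By Bott's theorem \cite[Ch.~4]{Wey}, $H^i(S^d\cQ^*(t))$ is nonzero only in the following cases:
\begin{equation}\label{bott}
i=0,\ t\ge d;\qquad i=2,\ -1\le t\le d-3;\qquad i=4,\ t\le-4 .
\end{equation}

\emph{Step 1: the top cohomology.} We claim that the two maps
\begin{equation}\label{top}
H^4(K_6(3))\to H^4(K_5(3)),\qquad H^4(K_5(2))\to H^4(K_4(2))
\end{equation}
are surjective. As $\omega_Q=\cO_Q(-4)$, they are dual to
\[
H^0(K_3(5))\to H^0(K_2(5)),\qquad H^0(K_4(6))\to H^0(K_3(6)).
\]
By (\ref{bott}) the sources are $E\otimes S_{21}W$ and $S_{22}W$. Project the targets onto their summands $H^0(S^2\cQ(1))\otimes\Lambda^2W$ and $H^0(\cQ(1))\otimes S_{21}W$. By Pieri's rule the resulting maps are scalar multiples of the composites
\begin{gather*}
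E\otimes S_{21}W\hookrightarrow E\otimes W\otimes\Lambda^2W\xrightarrow{\ \mu\otimes1\ }H^0(S^2\cQ(1))\otimes\Lambda^2W,\\
S_{22}W\hookrightarrow W\otimes S_{21}W\xrightarrow{\ s\otimes1\ }H^0(\cQ(1))\otimes S_{21}W .
\end{gather*}
The scalars are nonzero. To see this, take a basis $f_1,f_2$ of a fibre of $\cQ^*$ and independent $w_1,w_2\in W$, and contract
\[
(f_1\otimes w_1)\wedge(f_1\otimes w_2)\wedge(f_2\otimes w_1)\wedge(f_2\otimes w_2)
\]
so as to remove first its last factor and then its third. The three vectors obtained lie in the summands $\lambda=(2,2)$, $(2,1)$ and $(2)$. Both composites are injective, since the injectivity of $\mu$ implies that of $s:W\to H^0(\cQ(1))$. This proves the claim.

\emph{Step 2: the spectral sequence.} Let $K'$ be the complex $K_8\to\dots\to K_1$, with $K_1$ in degree $0$. The cone of $K'\to\cI_Z$ has cohomology sheaves only in negative degrees, and they have finite support. So the map from hypercohomology $\mathbf H^i(K'(t))\to H^i(\cI_Z(t))$ is surjective for $i\ge0$.

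The graded pieces of $\mathbf H^1(K'(2))$ are subquotients of the groups $H^j(K_j(2))$. By (\ref{bott}) only $j=4$ can contribute, and by (\ref{top}) it does not. Hence $H^1(\cI_Z(2))=0$.

The graded pieces of $\mathbf H^0(K'(3))$ are subquotients of the groups $H^{j-1}(K_j(3))$. By (\ref{bott}) and (\ref{top}) only $j=1$ and $j=3$ can contribute. The space $H^0(K_1(3))=H^0(\cQ(1))\otimes W$ is a quotient of $V_\C^*\otimes E\otimes W$. Its image in $H^0(\cO_Q(3))$ is spanned by multiples of the coordinates of the $v\wedge s_i$, and so lies in $\bar I$. It remains to lift each class in
\[
H^2(K_3(3))=H^2(\Lambda^3(\cQ^*\otimes W))
\]
to an element of $\mathbf H^0(K'(3))$ whose image lies in $\bar I$.

\emph{Step 3: the minors.} Regard for a moment $s\in E^4$ as a matrix of indeterminates. Let $\partial$ be the corresponding Koszul differential on $\Lambda^\bullet(\cQ^*\otimes W)\otimes\C[s]$, and let $d$ be the \v{C}ech differential of an affine cover of $Q$. Represent the given class by a cocycle $c_2$. By (\ref{bott}), the groups $H^2(\Lambda^2(\cQ^*\otimes W))$ and $H^1(\cQ^*\otimes W)$ vanish. So there are cochains $c_1$ and $c_0$, linear and quadratic in $s$ respectively, with
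\[
\partial c_2=dc_1,\qquad\partial c_1=dc_0 .
\]
Then $\partial c_0$ is a global section of $\cO_Q\otimes\C[s]_3$, that is, a cubic polynomial in $s$. If the four columns of $s$ lie in a plane of $E$, then $\partial$ vanishes at the corresponding point of $Q$, and so the polynomial vanishes at $s$. It is therefore a linear combination of the $3\times3$ minors. Now substitute our matrix of linear forms for $s$. Up to signs, $(c_0,c_1,c_2)$ becomes a hypercocycle of $K'(3)$ lifting the given class, and its image $\partial c_0$ lies in $\bar I$. This proves (\ref{twoclaims}).
\end{proof}

\subsection{Elimination of the second Pfaffian}

\begin{proof}[Proof of Proposition \ref{double}]
Let $T$ be a nonzero real obstruction; it spans the complex obstructions as well. By Lemma \ref{koszul} there are $k_1,\dots,k_4\in E$, not all zero, with $\sum k_is_i=0$ in $H^0(S^2\cQ(1))$.

The $SL(E)$-module $S^2E\otimes V_\C^*$ is the sum of two irreducible modules, of dimensions $45$ and $15$. Its natural map to $H^0(S^2\cQ(1))$ is nonzero. View $v$ as a skew tensor in $E\otimes E$. For $m\in\End(E)$, the symmetric part of $(1\otimes m)v$ lies in the kernel of this map, because on $Q$ its first factor belongs to the tautological subbundle. These symmetric parts form a nonzero submodule, so they make up the whole kernel. Consequently there is $m\in\End(E)$ such that
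\[
B=\sum s_i\otimes k_i-(1\otimes m)v
\]
is skew. We regard $B$ as an endomorphism of $V_\C=\Lambda^2E$.

Consider the bilinear map
\[
\Lambda^2E\times\Lambda^2E\to\Lambda^3E\otimes E\simeq\End(E)
\]
that takes the exterior product of the first argument with the first tensor factor of the second. Its value on $(v,B)$ has coordinates in $I$, by (\ref{gens}). Its traceless part is a nonzero equivariant map to $\mathfrak{sl}(E)\simeq\Lambda^2V_\C$, and this module occurs only once in $V_\C\otimes V_\C$. So the traceless part is, up to isomorphism, the exterior product of $V_\C$. It follows that
\[
(l\circ B)\,l'-l\,(l'\circ B)\in I\qquad\text{for all }l,l'\in V_\C^* .
\]
Therefore the trilinear form $T'(l,l',l'')=T\big((l\circ B)\,l'l''\big)$ is symmetric. It is an obstruction, since $T'(lg)=T((l\circ B)g)=0$ for $g\in I_2$. Hence $T'=\lambda T$ for some $\lambda\in\C$. This says that all the linear forms $l\circ(B-\lambda)$ vanish on $U_T$, that is,
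\[
\sum s_i\otimes k_i=(1\otimes(m+\lambda))v\qquad\text{on }U_T .
\]

Contract the second factor with a linear form that does not vanish on all the $k_i$. We get a relation $\sum c_is_i=(1\otimes\theta)v$ on $U_T$, with $\theta\in E^*$ and $(c_1,\dots,c_4)\ne0$. Let us return to quaternions. The left side is $\sigma(c_1+jc_2)+\tau(c_3+jc_4)$. The map $u\mapsto\theta(uj)-j\theta(u)$ from $\HH^2$ to $\HH$ is conjugate linear, hence of the form $u\mapsto u^*\eta$. Evaluating on the matrices $v=uu^*$ shows that the right side is $v\eta$. After scaling the relation, and applying the transformations (b) and (c) of Section 2, which change neither $F$ nor $I_\varphi$, we may assume that
\[
\tau=0\qquad\text{on }U_T .
\]

Let $A$ be the matrix (\ref{blocks}) formed from $v$, $\sigma$ and $a$. The ideals $I_\varphi$ and $I_A$ have the same restriction to $U_T$. This restriction has no zero in $\PP((U_T)_\C)$, and $T$ is a nonzero obstruction of $A|_{U_T}$. Lemma \ref{artinian} forces $U_T=V$. So $\tau=0$, and $A$ is a Pfaffian representation of $F$.
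\end{proof}

\section{Second order deformations of Pfaffian cubics}

A Pfaffian representation $A$, with upper left block $v$, is a double Pfaffian representation with $\tau=0$. For any linear map $\tau:V\to\HH^2$ we thus have
\begin{equation}\label{secondorder}
\det A-r\,\tau^*v^\sharp\tau\in\cS\qquad\text{for small }r\ge0 .
\end{equation}
We show that these deformations move to both sides of the Pfaffian locus, provided one is free to change the basis of $\HH^3$ first. A change of basis replaces $A$ by $h^*Ah$. It leaves $I_A$ unchanged and multiplies $\det A$ by a positive constant, which can be removed by rescaling $h$.

\begin{prop}\label{cross}
Let $A$ be a Pfaffian representation of a smooth cubic $F$, and let $T$ be a nonzero obstruction of $A$. After a change of basis of $\HH^3$, there is a linear map $\tau:V\to\HH^2$ with $T(\tau^*v^\sharp\tau)<0$.
\end{prop}

\subsection{A normal form}

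\begin{lem}\label{normalform}
In a suitable basis of $\HH^3$,
\[
A=\begin{pmatrix}z&y&\sigma_1\\ \bar y&z&\sigma_2\\ \bar\sigma_1&\bar\sigma_2&a\end{pmatrix},
\]
where $z$, the four coordinates of $y$, and $t=\re\sigma_1$ form a basis of $V^*$, and where $\im\sigma_1$, $\sigma_2$ and $a$ depend only on $y$ and $z$.
\end{lem}
\begin{proof}
Since $F$ is smooth, $A(x)$ has rank at least $2$ for $x\ne0$. So for $x\notin\R e$ the roots of $F(\lambda e-x)$ are distinct, and if $\lambda$ is the middle one then $A(x-\lambda e)$ has one positive, one negative and one zero eigenvalue. The points with this signature form a nonempty open subset of $X(\R)$, which is Zariski dense in $X$. The Gauss map of $X$ is finite, hence generically immersive. We can therefore choose a point $x_0$ of this signature at which the second fundamental form of $X$ is nondegenerate.

Choose a basis $e_1,e_2,e_3$ in which the only nonzero entries of $A(x_0)$ are $A_{13}(x_0)=A_{31}(x_0)=1$. Then
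\[
F(x_0+x)=-A_{22}(x)+2\re\big(A_{12}A_{23}-A_{22}A_{13}\big)(x)+F(x).
\]
So $\Pi=\ker A_{22}/\R x_0$ has dimension $4$, and the quadratic form $\re(A_{12}A_{23})$ is nondegenerate on $\Pi$.

For $c\in\im\HH$, replacing $e_1$ by $e_1+e_3c$ preserves $A(x_0)$ and $A_{22}$, and replaces $A_{12}$ by $A_{12}-cA_{32}$. Suppose the latter vanishes at a nonzero $x\in\Pi$. Then $A_{32}(x)\ne0$ by nondegeneracy, and $c=A_{12}(x)A_{32}(x)^{-1}$ is determined by $[x]\in\PP(\Pi)$. Since $\re c=0$, the point $[x]$ lies on the quadric $\re(A_{12}A_{23})=0$. Such $c$ therefore form a subset of dimension at most $2$ of $\im\HH$. Choosing $c$ outside it, we may assume that $A_{12}$ is injective on $\Pi$.

Now $A_{22}$ and the coordinates of $A_{12}$ form a basis of the linear forms vanishing at $x_0$. For $c\in\HH$, replacing $e_1$ by $e_1+e_2c$ preserves this property and $A(x_0)$, and adds $2\re(A_{12}c)+|c|^2A_{22}$ to $A_{11}$. As $A_{11}(x_0)=0$, we can make $A_{11}$ a multiple of $A_{22}$. The factor is positive since $A(e)\succ0$, and we make it $1$ by rescaling $e_2$. Finally $t(x_0)=1$, while $\im\sigma_1$, $\sigma_2$ and $a$ vanish at $x_0$.
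\end{proof}

\subsection{Crossing the Pfaffian locus}

\begin{proof}[Proof of Proposition \ref{cross}]
Take $A$ as in Lemma \ref{normalform}. There are $D_0,\dots,D_3\in\Herm_2(\HH)$ such that the quaternion valued linear form
\[
\rho=\bar\sigma_2-\sum_\nu\re\tr(D_\nu v)\,i_\nu,\qquad (i_0,i_1,i_2,i_3)=(1,i,j,k),
\]
on $\Herm_3(\HH)$ vanishes on $A(V)$. The subspace $A(V)$ is defined by nine linear forms: the difference $A_{11}-A_{22}$, the four coordinates of $\rho$, and four more forms $l_1,\dots,l_4$. They form a regular sequence in the ring $\Gamma$ of Section 1. Put
\[
\Gamma'=\Gamma/(A_{11}-A_{22},\rho),\qquad R=\Gamma'/(l_1,\dots,l_4)=\Sym V^*/I_A .
\]
By Lemma \ref{artinian}, $T$ induces perfect pairings $R_i\times R_{3-i}\to\R$. Define a vector of linear forms and a quadratic form on $\Herm_3(\HH)$ by
\[
\beta=\begin{pmatrix}\beta_1\\ \beta_2\end{pmatrix}=\begin{pmatrix}0\\a\end{pmatrix}-\sum_\nu D_\nu\sigma\,i_\nu,\qquad g=|\beta_1|^2-|\beta_2|^2 .
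\]

\emph{Step 1: identities in $\Gamma'$.} Polarizing $vv^\sharp=(\det v)\one$ gives $vD+D^\sharp v^\sharp=\re\tr(Dv)\one$ for $D\in\Herm_2(\HH)$. By (\ref{plucker}), the following hold with coefficients in $\Gamma$:
\[
vD\sigma=\sigma\re\tr(Dv),\qquad\sigma^*D\sigma=a\re\tr(Dv),\qquad v\begin{pmatrix}0\\a\end{pmatrix}=\sigma\bar\sigma_2 .
\]
Hence $v\beta=\sigma\rho$ and $\sigma^*\beta=a\rho$. With coefficients in $\Gamma'$ we obtain
\begin{equation}\label{kernel}
z\beta_1+y\beta_2=0,\qquad \bar y\beta_1+z\beta_2=0,\qquad\sigma^*\beta=0 .
\end{equation}
The first two equations give
\[
z|\beta_1|^2=-\re(\bar\beta_1y\beta_2)=z|\beta_2|^2,\qquad
y|\beta_1|^2=-z\beta_1\bar\beta_2=y|\beta_2|^2 .
\]
So $zg=0$ and $yg=0$ in $\Gamma'$. On the other hand $g\ne0$ in $\Gamma'$, because the point $v=0$, $\sigma=0$, $a=1$ satisfies the equations of $\Gamma'$, and $g=-1$ there.

\emph{Step 2: $T(tg)\ne0$.} The relation $|\sigma_1|^2=az$ shows that $t^2$ lies in the ideal $(y,z)$ of $R$, so this ideal contains $R_2$. By duality, no nonzero element of $R_0$ or $R_1$ is annihilated by $(y,z)$.

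Let $\mathfrak l=(l_1,\dots,l_4)\subset\Gamma'$, and let $n$ be the largest integer with $g\in\mathfrak l^n$. Since the $l_i$ form a regular sequence, $\mathfrak l^n/\mathfrak l^{n+1}$ is a free $R$-module on the monomials of degree $n$ in the $l_i$. The coefficients of the class of $g$ lie in $R_{2-n}$, are not all zero, and are annihilated by $(y,z)$. Hence $n=0$, that is, $g\ne0$ in $R$. As $t$, $y$, $z$ span $R_1$ and $yg=zg=0$, duality gives $T(tg)\ne0$.

\emph{Step 3: moving the block.} For $\epsilon\in\R$ replace $e_1$ by $e_1+\epsilon e_3$, and let $v_\epsilon$ be the new upper left block. The difference of its diagonal entries is $2\epsilon t+\epsilon^2a$. For $\tau=(\beta_1,-\beta_2)^t$, the definition of $v_\epsilon^\sharp$ gives
\[
\tau^*v_\epsilon^\sharp\tau=\beta^*v_\epsilon\beta-(2\epsilon t+\epsilon^2a)\,g .
\]
The first term on the right is the value of the Hermitian form $A$ on $(\beta_1,\beta_2,\epsilon\beta_1)^t$. By (\ref{kernel}), the vector $(\beta_1,\beta_2,0)^t$ is in the kernel of $A$ over $R$, so this term equals $\epsilon^2a|\beta_1|^2$ in $R$. Therefore
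\[
T(\tau^*v_\epsilon^\sharp\tau)=-2\epsilon\,T(tg)+\epsilon^2\,T(a|\beta_2|^2).
\]
By Step 2 this is negative for small $\epsilon$ of the appropriate sign.
\end{proof}

\section{Strictly hyperbolic cubics and their limits}

We can now show that the two families exhaust $\cH$.

\begin{thm}\label{dichotomy}
Every hyperbolic cubic form in six variables is double Pfaffian or octonionic; that is, $\cS=\cH$.
\end{thm}
\begin{proof}
By Corollary \ref{closed} and the density of $\cH^\circ$, it suffices to prove that $\cH^\circ\subset\cS$. Suppose this is false.

\emph{A wall of $\cS$.} Let $\Sigma$ be the boundary of $\cS\cap\cH^\circ$ in $\cH^\circ$. It is semialgebraic of positive codimension, and it is contained in $\cS$. By Lemma \ref{codim2} and semialgebraic stratification \cite{BCR}, there is a closed semialgebraic subset $\Sigma_0\subset\cH^\circ$ of codimension at least $2$ outside which all cubics are smooth and $\Sigma$ is a smooth hypersurface. The set $\cH^\circ\setminus\Sigma_0$ is connected.

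Near a point of $\Sigma\setminus\Sigma_0$, the set $\cS$ is either $\Sigma$ itself or one of the two closed sides of $\Sigma$. If the second case never occurred, the interior of $\cS$ would be open and closed in $\cH^\circ\setminus\Sigma_0$. It is nonempty by Corollary \ref{interior}, so we would get $\cH^\circ\subset\cS$. Hence there are an open ball $\Omega$ of smooth cubics and a smooth function $f$ on $\Omega$, without critical points, such that
\[
\cS\cap\Omega=\{f\le0\},\qquad\Sigma\cap\Omega=\{f=0\}\ne\varnothing .
\]
For $F\in\Sigma\cap\Omega$ put $T_F=df_F\in S^3V$. A small perturbation of a representation of $F$, of any of our three kinds, represents a cubic in $\cS$. So $T_F$ is a nonzero obstruction of every representation of $F$.

\emph{The wall contains a Pfaffian cubic.} If some $F\in\Sigma\cap\Omega$ is octonionic, it is Pfaffian by Proposition \ref{oct}. Otherwise every cubic in $\Sigma\cap\Omega$ is double Pfaffian, and $v$ is bijective in all of its double Pfaffian representations by Lemma \ref{degenerate}. Choose such a representation $\varphi_F$ as a semialgebraic function of $F\in\Sigma\cap\Omega$, and take a point $F$ near which this function is differentiable. Then $(I_{\varphi_F})_3$ contains the tangent hyperplane of $\Sigma$ at $F$. So the obstructions of $\varphi_F$ are exactly the multiples of $T_F$, and $F$ is Pfaffian by Proposition \ref{double}.

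\emph{The wall can be crossed.} Let $F\in\Sigma\cap\Omega$ be Pfaffian. By Proposition \ref{cross}, it has a Pfaffian representation, with upper left block $v$, such that $T_F(\tau^*v^\sharp\tau)<0$ for some $\tau$. Then $f(F-r\,\tau^*v^\sharp\tau)>0$ for small $r>0$. This contradicts (\ref{secondorder}).
\end{proof}

A hyperbolic cubic in fewer than six variables may be regarded as a cubic in six variables that does not involve the extra ones. Combining Theorem \ref{dichotomy} with Proposition \ref{pencil}, and viewing $\HH^5$ as $\R^{20}$, we obtain the result announced in the introduction.

\begin{thm}\label{main}
Let $F$ be a cubic form in at most six variables, hyperbolic with respect to $e$, with $F(e)=1$. There exist a quadratic form $q$ interlacing $F$ and a $5\times5$ quaternionic Hermitian matrix $M$ of linear forms such that
\[
M(e)=\one,\qquad \det M=qF,\qquad \Lambda(F,e)=\{x\mid M(x)\succeq0\}.
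\]
In particular $\Lambda(F,e)$ is defined by a real linear matrix inequality of size $20$.
\end{thm}

\end{document}
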